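# A short self-contained proof for the SDP value of random 2CSPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musipatla, O'Donnell, Schramm and Wu determined the limiting SDP value of a random signed lift of any self-adjoint matrix polynomial. Their proof rests on the Bordenave–Collins strong convergence theorem and on infinite-dimensional conic duality. We give a short proof of the full theorem that uses neither, and quotes no result from random matrix theory. The main step rules out outlying eigenvalues by comparing two bounds on the total influence of the edge signs.

## 1. Introduction

### 1.1 The theorem

Let $\Gamma=\mathbb Z_2^{*d}*\mathbb Z^{*d'}$, with identity $1$ and word length $|g|$. A *self-adjoint matrix polynomial* is a finite sum $p=\sum_{g\in\Gamma}a_g\,g$ with $a_g\in\mathbb C^{r\times r}$ and $a_{g^{-1}}=a_g^*$. Fix $q\ge1$ such that $a_g=0$ for $|g|>q$, and put $K=\sum_g\|a_g\|$.

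An *unsigned $n$-lift* consists of $d$ perfect matchings and $d'$ permutations of $[n]$, one for each generator. (If $d>0$, then $n$ is even.) It defines an action $i\mapsto gi$ of $\Gamma$ on $[n]$. It also defines a multigraph $G=([n],E)$ of degree $D=d+2d'$. Each matching contributes its pairs as edges, and each permutation $\pi$ contributes an edge from $i$ to $\pi(i)$ for every $i$.

A *signing* $\sigma\in\{\pm1\}^E$ turns the generators into signed permutation matrices. This gives a unitary representation $U$ of $\Gamma$ with $U_g\delta_i=\pm\delta_{gi}$, where the $\delta$'s are standard basis vectors. The sign is the product of the edge signs along the walk from $i$ spelled by $g$. In a *random signed lift*, all matchings, permutations and signs are independent and uniform.

Define self-adjoint operators on $\mathbb C^n\otimes\mathbb C^r$ and on $\ell^2(\Gamma)\otimes\mathbb C^r$ by
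$$A_n=\sum_g U_g\otimes a_g,\qquad A_\infty(\delta_h\otimes v)=\sum_g\delta_{gh}\otimes a_gv .$$
Both have norm at most $K$. The SDP value of the lift is
$$\mathrm{SDP}(A_n)=\max\Big\{\operatorname{Tr}(XA_n):\ X\succeq0,\ X_{xx}=\tfrac1{nr}\text{ for all }x\in[n]\times[r]\Big\}.$$

For a trace-class $\rho\succeq0$ on $\ell^2(\Gamma)\otimes\mathbb C^r$, define $\mu(\rho)\in\mathbb R^r$ by $\mu(\rho)_c=\sum_g\rho_{(g,c),(g,c)}$. Let $u=(1/r,\dots,1/r)$. The *partitioned SDP* and its dual are
$$\begin{aligned}
\mathrm{Part}&=\sup\{\operatorname{Tr}(\rho A_\infty):\ \rho\succeq0,\ \mu(\rho)=u\},\\
\mathrm{Dual}&=\inf\Big\{\lambda_{\max}(A_\infty+I\otimes\operatorname{diag}\zeta):\ \zeta\in\mathbb R^r,\ \textstyle\sum_c\zeta_c=0\Big\},
\end{aligned}$$
where $\lambda_{\max}$ denotes the top of the spectrum.

**Theorem 1** (the main theorem of [MOSW]). *For every self-adjoint matrix polynomial, $\mathrm{Part}$ and $\mathrm{Dual}$ have a common value $s^*$. For a random signed $n$-lift and every $\varepsilon>0$,*
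$$\Pr\big[\,|\mathrm{SDP}(A_n)-s^*|>\varepsilon\,\big]\to0\qquad(n\to\infty).$$

### 1.2 Previous work

The limiting SDP value was found for random regular graphs by Montanari and Sen [MS]. It was then found for regular NAE-3SAT [DMOSS] and for two-eigenvalue CSPs [MOP1]. The only proof of Theorem 1 that I know is that of [MOSW], which has three parts.

- The equality $\mathrm{Part}=\mathrm{Dual}$ is derived, through several auxiliary programs, from a duality theorem for infinite-dimensional conic programs.
- The lower bound approximates a solution by one of finite rank, and then by one of finite support. It pastes this into the lift and repairs the result using the gentle measurement lemma.
- The upper bound quotes the Bordenave–Collins theorem [BC], in the signed form due to O'Donnell and Wu [OW].

Most of the difficulty lies in that last citation. Its proof needs linearization, matrix-weighted nonbacktracking operators and a high-trace count of walks.

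The shortest route to the Bordenave–Collins theorem that I know is the polynomial method of Chen, Garza-Vargas, Tropp and van Handel [CGTV]; see [vH, Bow] for recent accounts. It uses rationality of expected traces in $1/n$, the Markov brothers' inequalities, an extension of the $1/n$ correction to a Schwartz distribution, and a bound on the support of that distribution. Adapting it to signed lifts would shorten the third part and leave the other two unchanged.

### 1.3 What is new

The proof below replaces the quoted spectral theorem by a direct argument of about a page (Proposition 4). This argument counts no walks, needs no linearization, and uses no expansion in $1/n$. I have not found it in the literature.

The other two parts also become shorter. One supergradient in $\mathbb R^r$ gives duality, a dual optimizer and finitely supported near-optimizers together. Pasting only at well-behaved vertices reduces the repair step to adding a diagonal matrix.

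Besides linear algebra and elementary probability, we use two textbook facts. One is Parseval's identity on $\{\pm1\}^E$. The other is that a finite concave function on a convex subset of $\mathbb R^r$ has a supergradient at every relative interior point [Roc, Theorem 23.4].

The proof also shows that only the signs need to be random. Given a radius $L$, call a vertex $i$ *good* if $g\mapsto gi$ is injective on $\{g:|g|\le L\}$, and *bad* otherwise. Let $b$ be the fraction of bad vertices. These notions do not depend on the signing.

**Theorem 2.** *Fix any sequence of unsigned $n$-lifts such that $b\to0$ for some radius $L=L(n)$ with $L/\log\log n\to\infty$. Then, for uniformly random signs, $\mathrm{SDP}(A_n)\to s^*$ in probability.*

Random signings of fixed graphs were analyzed by the trace method in [MOP2, OW]. Those results assume that every ball of some radius $\gg(\log\log n)^2$ contains at most one cycle. Unlike them, Proposition 4 bounds the spectrum only after the bad vertices are deleted, which is all that the SDP requires.

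**Credit for ingredients.** The pasting idea is from [MOSW], following [MS]. Switching of signed graphs [Zas] and the Fourier formula for total influence [OD, Chapter 2] are classical. The comparison of two eigenbases in Step 4 below is the usual way to prove Hilbert–Schmidt Lipschitz estimates; see for example [Kit].

Throughout, $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

## 2. Local structure

### Random lifts satisfy the hypothesis of Theorem 2

Take $L=\lfloor\sqrt{\log n}\rfloor$. If $i$ is bad, then $gi=i$ for some reduced word $g$ of length $\ell$ with $1\le\ell\le2L$.

Fix $g$ and $i$, and expose the walk spelled by $g$ one edge at a time. Since $g$ is reduced, every step up to the first repeated vertex uses an unexposed edge. The far end of that edge is uniform on a set that contains all unvisited vertices. So the walk repeats a vertex with probability at most $\ell^2/(n-\ell)$. A union bound over $g$ gives
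$$\mathbb E\,b\le(D+1)^{2L}\,\frac{4L^2}{n-2L}=n^{-1+o(1)}.$$

Thus $b\le n^{-1/2}$ with probability $1-o(1)$. Our estimates below depend on the unsigned lift only through $n$, $L$ and $b$. By conditioning on the unsigned lift, Theorem 1 therefore follows from Theorem 2 and the equality $\mathrm{Part}=\mathrm{Dual}$.

From now on the unsigned lift is fixed.

### Charts

For $i\in[n]$, define a linear map from the finitely supported vectors in $\ell^2(\Gamma)\otimes\mathbb C^r$ to $\mathbb C^n\otimes\mathbb C^r$ by
$$\Phi_i(\delta_g\otimes v)=U_g\delta_i\otimes v=\pm\,\delta_{gi}\otimes v .$$
For every signing, the definitions give two properties.

- **(C1)** $A_n\Phi_i=\Phi_iA_\infty$.
- **(C2)** If $i$ is good, then $\Phi_i$ preserves inner products of vectors supported on $\{|g|\le L\}$.

## 3. Duality and the lower bound

Call $\rho$ *finite* if it has finitely many nonzero entries.

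**Lemma 3.** *We have $\mathrm{Part}=\mathrm{Dual}$. The infimum is attained, and the supremum is unchanged if $\rho$ is required to be finite.*

*Proof.* For a probability vector $\nu\in\mathbb R^r$, put
$$\varphi(\nu)=\sup\{\operatorname{Tr}(\rho A_\infty):\ \rho\succeq0\text{ finite},\ \mu(\rho)=\nu\}.$$
This function takes values in $[-K,K]$. It is concave, since the objective and $\mu$ are linear in $\rho$. Let $-\zeta$ be a supergradient at $u$, so that
$$\varphi(\nu)+\zeta\cdot(\nu-u)\le\varphi(u)\quad\text{for all }\nu .$$
Adding a constant to every coordinate of $\zeta$ does not affect this inequality, so we may assume $\zeta\cdot u=0$.

For a finitely supported unit vector $\psi$, take $\nu=\mu(\psi\psi^*)$. Then
$$\langle\psi,(A_\infty+I\otimes\operatorname{diag}\zeta)\psi\rangle\le\varphi(\nu)+\zeta\cdot\nu\le\varphi(u).$$
Such vectors are dense in the unit sphere, so
$$\mathrm{Dual}\le\lambda_{\max}(A_\infty+I\otimes\operatorname{diag}\zeta)\le\varphi(u)\le\mathrm{Part}.$$

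Conversely, a feasible $\rho$ has trace $1$, and $\operatorname{Tr}(\rho(I\otimes\operatorname{diag}\zeta'))=0$ whenever $\sum_c\zeta'_c=0$. Hence $\mathrm{Part}\le\mathrm{Dual}$, and equality holds throughout. ∎

**Proof of the lower bound in Theorem 2.** This part holds for every signing. Fix a finite $\rho\succeq0$ with $\mu(\rho)=u$. Write it as a finite sum $\sum_k\psi_k\psi_k^*$ with each $\psi_k$ finitely supported. For large $n$, all $\psi_k$ and $A_\infty\psi_k$ are supported on $\{|g|\le L\}$. Put
$$X=\frac1n\sum_{i\text{ good}}\sum_k(\Phi_i\psi_k)(\Phi_i\psi_k)^*\succeq0 .$$
By (C1) and (C2), $\operatorname{Tr}X=1-b$ and $\operatorname{Tr}(XA_n)=(1-b)\operatorname{Tr}(\rho A_\infty)$.

For good $i$, the map $\Phi_i$ moves the $(g,c)$ entry of $\psi_k$ to position $(gi,c)$, up to sign and without collisions. Therefore
$$X_{(j,c),(j,c)}=\frac1n\sum_{g:\ g^{-1}j\text{ good}}\rho_{(g,c),(g,c)}\le\frac1{nr}.$$
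So $X$ becomes feasible after adding a nonnegative diagonal matrix of trace $b$. Hence
$$\mathrm{SDP}(A_n)\ge(1-b)\operatorname{Tr}(\rho A_\infty)-Kb .$$
Now $b\to0$, and by Lemma 3 we may take $\operatorname{Tr}(\rho A_\infty)$ arbitrarily close to $s^*$. ∎

## 4. Random signs leave no outliers

Let $\Pi$ be the coordinate projection onto the indices $(i,c)$ with $i$ good.

**Proposition 4.** *Let $p$ be any self-adjoint matrix polynomial, and suppose $L/\log\log n\to\infty$. Put $H=\Pi A_n\Pi$ and $\Lambda=\|A_\infty\|$. For uniformly random signs and every fixed $\varepsilon>0$,*
$$\Pr[\lambda_{\max}(H)\ge\Lambda+3\varepsilon]=O(1/n).$$

The idea is to study a function $F$ of $H$ that greatly amplifies outliers. Outlying eigenvectors are spread out, so if they dominated $F$, most of its mass would lie on entries joining distant vertices. A symmetry forces such entries to have high Fourier degree in the signs. But a perturbation bound shows that the average degree of $F$ is bounded.

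*Proof.* Put
$$t=\frac{\log n}{\varepsilon},\qquad f(z)=\exp\big(t\max\{z-\Lambda-2\varepsilon,\,0\}\big),\qquad F=f(H),\qquad Z=\mathbb E\|F\|_2^2 .$$
If $\lambda_{\max}(H)\ge\Lambda+3\varepsilon$, then $\|F\|_2^2\ge n^2$. By Markov's inequality it suffices to prove $Z=O(n)$.

Let $\sigma^e$ be $\sigma$ with the sign of the edge $e$ flipped. The total influence of the signs on $F$ is
$$\mathcal I=\frac14\sum_{e\in E}\mathbb E\|F(\sigma)-F(\sigma^e)\|_2^2 .$$
For indices $x=(i,c)$ and $y=(j,c')$, let $\operatorname{dist}(x,y)$ be the distance from $i$ to $j$ in $G$, possibly infinite. Let $R$ be a positive integer, to be chosen at the end.

**Step 1: outlying eigenvectors are spread out.** Let $P$ be the spectral projection of $H$ for the interval $(\Lambda+\varepsilon,\infty)$. We claim that for large $n$, every signing and every index $x$,
$$\|P\delta_x\|\le1/t. \tag{1}$$

Let $x=(i,c)$ and $m=\lfloor L/q\rfloor$. If $i$ is bad, then $H^m\delta_x=0$. If $i$ is good, let $\Pi_i$ be the coordinate projection of $\ell^2(\Gamma)\otimes\mathbb C^r$ onto those $g$ for which $gi$ is good. Then $\Pi\Phi_i=\Phi_i\Pi_i$, so (C1) gives
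$$H^m\delta_x=\Phi_i(\Pi_iA_\infty)^m\delta_{(1,c)} .$$
Here $\Phi_i$ is applied to a vector supported on $\{|g|\le L\}$, so (C2) gives $\|H^m\delta_x\|\le\Lambda^m$. In both cases,
$$\|P\delta_x\|\le\frac{\|H^m\delta_x\|}{(\Lambda+\varepsilon)^m}\le\Big(\frac{\Lambda}{\Lambda+\varepsilon}\Big)^m .$$
Since $m/\log\log n\to\infty$, this proves (1).

**Step 2: nearby entries carry little mass.** Since $f=1$ on $(-\infty,\Lambda+\varepsilon]$, we have $F=(I-P)+PF$. By (1),
$$|F_{xy}|\le1+\|P\delta_x\|\,\|F\delta_y\|\le1+\|F\delta_y\|/t .$$
For each $y$, at most $N_R=r(D+1)^R$ indices $x$ have $\operatorname{dist}(x,y)<R$. Hence
$$\sum_{\operatorname{dist}(x,y)<R}\mathbb E|F_{xy}|^2\le2N_R\,(nr+Z/t^2). \tag{2}$$

**Step 3: distant entries have high degree.** For $T\subseteq[n]$, flip the signs of all edges with exactly one endpoint in $T$. This conjugates each generator matrix by the diagonal matrix $J$ that equals $-1$ on $T$ and $+1$ elsewhere. It therefore conjugates $A_n$, $H$ and $F$ by $J\otimes I$.

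Suppose $x=(i,c)$ and $\operatorname{dist}(x,y)\ge R$. Take $T$ to be the ball about $i$ of radius $0,1,\dots,R-1$ in turn. The $R$ resulting edge cuts are pairwise disjoint, and flipping any one of them negates $F_{xy}$. Consider the Fourier expansion
$$F_{xy}(\sigma)=\sum_{S\subseteq E}\widehat F_{xy}(S)\prod_{e\in S}\sigma_e .$$
A set $S$ with nonzero coefficient must meet each of the $R$ cuts in an odd number of edges, so $|S|\ge R$. By Parseval's identity,
$$\frac14\sum_e\mathbb E|F_{xy}(\sigma)-F_{xy}(\sigma^e)|^2=\sum_S|S|\,|\widehat F_{xy}(S)|^2\ge R\;\mathbb E|F_{xy}|^2 .$$
Summing over all such pairs gives
$$\sum_{\operatorname{dist}(x,y)\ge R}\mathbb E|F_{xy}|^2\le\mathcal I/R. \tag{3}$$

**Step 4: the total influence is small.** We claim that for large $n$,
$$\mathcal I\le CZ,\quad\text{where $C$ depends only on $D,q,r,K,\varepsilon$.} \tag{4}$$
The implied constants in this step depend only on the same parameters.

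Let $w(z)=\varepsilon^{-1}+t\,\mathbf 1_{\{z>\Lambda+\varepsilon\}}$. For real $\alpha\ge\beta$,
$$0\le f(\alpha)-f(\beta)\le(\alpha-\beta)\,f(\alpha)\,w(\beta). \tag{5}$$
There are three cases.

- If $\beta>\Lambda+\varepsilon$, use that $f$ is $tf(\alpha)$-Lipschitz on $[\beta,\alpha]$.
- If $\alpha-\beta\ge\varepsilon$, the right side is at least $f(\alpha)$.
- Otherwise $\alpha<\Lambda+2\varepsilon$, so $f(\alpha)=f(\beta)=1$.

Put $W=w(H)=\varepsilon^{-1}I+tP$. By (1), the columns of $W$ are bounded: $\|W\delta_y\|\le\varepsilon^{-1}+1$ for every signing and every $y$.

Fix an edge $e$. Write $H',F',W'$ for the matrices at $\sigma^e$, and put $\Delta=H-H'$. If $H\xi=\alpha\xi$ and $H'\eta=\beta\eta$, then
$$\xi^*\Delta\eta=(\alpha-\beta)\,\xi^*\eta,\qquad \xi^*(F-F')\eta=(f(\alpha)-f(\beta))\,\xi^*\eta .$$
Applying (5), with $\alpha$ and $\beta$ exchanged if necessary, gives
$$|\xi^*(F-F')\eta|^2\le|\xi^*F\Delta W'\eta|^2+|\xi^*W\Delta F'\eta|^2 .$$
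Summing over orthonormal eigenbases of $H$ and $H'$ yields
$$\|F-F'\|_2^2\le\|F\Delta W'\|_2^2+\|W\Delta F'\|_2^2 .$$
The two terms on the right have the same expectation, as one sees by exchanging $\sigma$ with $\sigma^e$ and taking adjoints.

Let $V_e$ be the set of indices whose vertex is within distance $q$ of an endpoint of $e$. Then $|V_e|=O(1)$, and each index lies in $O(1)$ of the sets $V_e$. The entries of $H$ involve only walks of length at most $q$, so $\Delta$ is supported on $V_e\times V_e$. Also $|\Delta_{xy}|\le2K$. Expanding $\Delta$ into its entries,
$$\|F\Delta W'\|_2\le\sum_{x,y\in V_e}|\Delta_{xy}|\,\|F\delta_x\|\,\|W'\delta_y\|\le O(1)\sum_{x\in V_e}\|F\delta_x\| .$$
By Cauchy–Schwarz,
$$\mathcal I\le O(1)\sum_e\sum_{x\in V_e}\mathbb E\|F\delta_x\|^2\le O(1)\,Z,$$
which is (4).

**Conclusion.** Together, (2), (3) and (4) give
$$Z\le2N_R\,nr+\Big(\frac{2N_R}{t^2}+\frac CR\Big)Z .$$
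Fix $R\ge4C$. Since $t\to\infty$, the bracket is at most $1/2$ for large $n$. As $Z$ is finite, $Z\le4N_R\,nr=O(n)$. ∎

## 5. The upper bound

Let $\zeta$ attain the infimum in Lemma 3, and put $\kappa=K+\max_c|\zeta_c|$. Add $\operatorname{diag}\zeta+\kappa I$ to the constant coefficient of $p$. The lifts of the new polynomial are
$$B_n=A_n+I\otimes\operatorname{diag}\zeta+\kappa I,\qquad B_\infty=A_\infty+I\otimes\operatorname{diag}\zeta+\kappa I .$$
Both are positive semidefinite with norm at most $2\kappa$, and $\|B_\infty\|=s^*+\kappa$.

Let $X$ be optimal for $\mathrm{SDP}(A_n)$. Its diagonal entries all equal $1/(nr)$, and $\sum_c\zeta_c=0$. Therefore
$$\operatorname{Tr}X=1,\qquad\operatorname{Tr}((I-\Pi)X)=b,\qquad\operatorname{Tr}(XB_n)=\mathrm{SDP}(A_n)+\kappa .$$
By the triangle inequality,
$$\begin{aligned}
\sqrt{\mathrm{SDP}(A_n)+\kappa}=\|B_n^{1/2}X^{1/2}\|_2
&\le\|B_n^{1/2}\Pi\|\,\|X^{1/2}\|_2+\|B_n^{1/2}\|\,\|(I-\Pi)X^{1/2}\|_2\\
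&\le\sqrt{\lambda_{\max}(\Pi B_n\Pi)}+\sqrt{2\kappa b}.
\end{aligned}$$

Proposition 4, applied to the new polynomial, gives $\lambda_{\max}(\Pi B_n\Pi)\le s^*+\kappa+3\varepsilon$ with probability $1-O(1/n)$. Since $b\to0$, on this event
$$\mathrm{SDP}(A_n)\le s^*+3\varepsilon+o(1).$$
As $\varepsilon>0$ was arbitrary, this completes the proof of Theorem 2, and hence of Theorem 1. ∎

## References

- **[BC]** C. Bordenave and B. Collins, *Eigenvalues of random lifts and polynomials of random permutation matrices*, Ann. of Math. 190 (2019), 811–875.
- **[Bow]** L. Bowen, *Strong convergence of the degree regular block model by the polynomial method*, arXiv:2612.17118.
- **[CGTV]** C.-F. Chen, J. Garza-Vargas, J. A. Tropp and R. van Handel, *A new approach to strong convergence*, arXiv:2405.16026.
- **[DMOSS]** Y. Deshpande, A. Montanari, R. O'Donnell, T. Schramm and S. Sen, *The threshold for SDP-refutation of random regular NAE-3SAT*, SODA 2019.
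- **[Kit]** F. Kittaneh, *On Lipschitz functions of normal operators*, Proc. Amer. Math. Soc. 94 (1985).
- **[MOP1]** S. Mohanty, R. O'Donnell and P. Paredes, *The SDP value for random two-eigenvalue CSPs*, arXiv:1906.06732.
- **[MOP2]** S. Mohanty, R. O'Donnell and P. Paredes, *Explicit near-Ramanujan graphs of every degree*, arXiv:1909.06988.
- **[MOSW]** A. Musipatla, R. O'Donnell, T. Schramm and X. Wu, *The SDP value of random 2CSPs*, arXiv:2108.01038.
- **[MS]** A. Montanari and S. Sen, *Semidefinite programs on sparse random graphs and their application to community detection*, STOC 2016.
- **[OD]** R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.
- **[OW]** R. O'Donnell and X. Wu, *Explicit near-fully X-Ramanujan graphs*, arXiv:2009.02595.
- **[Roc]** R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.
- **[vH]** R. van Handel, *The strong convergence phenomenon*, arXiv:2507.00346.
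- **[Zas]** T. Zaslavsky, *Signed graphs*, Discrete Appl. Math. 4 (1982).
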